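\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{warning}[theorem]{Warning}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
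\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\Dop}{\mathbf{\Delta}^{op}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title{Rectification of Algebras in Arbitrary Monoidal Model Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

The cochains of a space with coefficients in a field $k$ carry a multiplication which is commutative up to coherent homotopy. When $k$ has characteristic zero, they can be replaced by a differential graded algebra which is strictly commutative. In characteristic $p$, Steenrod operations usually rule this out. The difference is already visible on free algebras: the orbits of $\Sigma_n$ on the tensor power $X^{\otimes n}$ of a chain complex always agree with the homotopy orbits in the first case, and need not in the second.

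The same question makes sense in any symmetric monoidal model category $\bA$. If $\cC$ is its underlying $\infty$-category, there is a comparison functor
$$ \CAlg(\bA)[W^{-1}] \rightarrow \CAlg(\cC) $$
from strictly commutative algebras, with the weak equivalences inverted, to $E_\infty$-algebras. Lurie's rectification theorem \cite[Theorem 4.3.22]{DAG} says that it is an equivalence when $\bA$ is simplicial, combinatorial and \emph{freely powered}. The last term means that $\bA$ is left proper, satisfies the monoid axiom, has generating cofibrations between cofibrant objects, and has the following property: the $n$th pushout power of any cofibration is a projective cofibration of $\Sigma_n$-objects. One consequence of this property is:
\begin{itemize}
\item[$(\ast)$] For every cofibrant object $X$, the free commutative algebra $\coprod_n X^{\otimes n}/\Sigma_n$ is also a free $E_\infty$-algebra on $X$.
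\end{itemize}
The example of chain complexes suggests that $(\ast)$ might be all that matters. This paper decides whether that is so. Our results are the following; the first two hold for all colored operads in sets.

\begin{itemize}
\item[$(1)$] Condition $(\ast)$ alone implies that \emph{simplicial} strict algebras model $\CAlg(\cC)$ (Theorem \ref{simp}).
\item[$(2)$] Condition $(\ast)$ implies rectification by ordinary strict algebras under a gluing hypothesis (Theorem \ref{main}). For simplicial $\bA$ this hypothesis does not involve symmetric groups, and it holds whenever all objects are cofibrant. Conversely, $(\ast)$ is necessary if the free algebra functor preserves weak equivalences between cofibrant objects (Proposition \ref{conv}).
\item[$(3)$] An operad on which the symmetric groups act freely is rectifiable in \emph{every} symmetric monoidal model category (Corollary \ref{sigfree}). It follows that $E_\infty$-algebras are always modeled by strictly commutative algebras in diagrams indexed by finite sets and injections (Theorem \ref{inj}).
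\item[$(4)$] Condition $(\ast)$ alone does \emph{not} imply rectification by ordinary strict algebras. It can fail to do so even when $\CAlg(\bA)$ has a transferred model structure and $\bA$ satisfies all of Lurie's hypotheses except the one on pushout powers (Theorem \ref{cex}).
\end{itemize}

Results $(1)$, $(2)$ and $(3)$ require no cofibrant generation, no properness, no monoid axiom, and no model structure or semi-model structure on algebras. Precise statements are given in \S\ref{s1}. The positive results are proved in \S\ref{s2}, and the counterexample is built in \S\ref{s3}.

\begin{remark}
Lurie later removed the simplicial hypothesis from his theorem \cite[Theorem 4.5.4.7]{HA}, and Hinich treated operads in chain complexes \cite{Hin}. The work closest to ours is that of Pavlov and Scholbach \cite[Theorem 7.11]{PS}. They assume that algebras carry a transferred model structure, and their criterion is \emph{symmetric flatness}. This is a condition on the pushout powers of all cofibrations, of which $(\ast)$ is essentially the case $\emptyset \rightarrow X$. White \cite{Wh} studies a form of $(\ast)$ under the name \emph{rectification axiom}. Haugseng \cite{Hau} proves rectification for $\Sigma$-cofibrant operads, again assuming a transferred model structure, and White and Yau \cite{WY2} do so using semi-model structures. These authors allow enriched operads, which we treat only conditionally (Variant \ref{var}). Diagrams indexed by injections have been used to strictify $E_\infty$-algebras in spaces \cite{SaS}, quasi-categories \cite{KS}, chain complexes \cite{RS} and presentable $\infty$-categories \cite{NSa}.
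\end{remark}

\begin{remark}
The usual proof of rectification applies the Barr--Beck theorem to a model category of algebras. We use Cisinski's approximation theorem \cite{Cis} instead, together with a countable construction which takes the place of the small object argument. The filtration of free extensions by means of enveloping operads is standard \cite{EM,PS,WY}. Our induction over cells in \S\ref{s23} has a precedent in \cite[Lemma 4.3.28]{DAG}, and the cofibrancy argument for $\Sigma$-free operads goes back to Spitzweck \cite{Spi}.
\end{remark}

\subsection*{Notation}

Model categories have all small limits and colimits, but need not have functorial factorizations. A \emph{symmetric monoidal model category} is closed, satisfies the pushout-product axiom, and has a cofibrant unit (see Variant \ref{var} for other units). It is \emph{simplicial} if it is equipped with a symmetric monoidal left Quillen functor from simplicial sets. For $f: Y \rightarrow Z$, we write $f^{\square n}: Q^n(f) \rightarrow Z^{\otimes n}$ for the $n$th pushout power.

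Categories are identified with their nerves. A functor is a \emph{localization} if it exhibits its target as the $\infty$-category obtained by inverting all the morphisms which it sends to equivalences. Transfinite sequences are continuous at limit ordinals. If $\cI$ is a class of morphisms, an \emph{$\cI$-cell map} is a transfinite composition of pushouts of members of $\cI$. An \emph{$\cI$-cell object} is the target of an $\cI$-cell map out of the initial object.

\section{Rectification}\label{s1}

We construct the comparison functor in \S\ref{s11} and state our theorems in \S\ref{s12}. Throughout \S\ref{s1} and \S\ref{s2}, $\bA$ is a symmetric monoidal model category and $\cO$ is a colored symmetric operad in sets, with set of colors $S$.

\subsection{The Comparison Functor}\label{s11}

Let $L: \bA \rightarrow \cC$ be the localization of $\bA$ at its weak equivalences. We use three standard facts.
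\begin{itemize}
\item[$(L1)$] The $\infty$-category $\cC$ has small colimits. On cofibrant objects, $L$ preserves coproducts, pushouts along cofibrations, and colimits of transfinite sequences of cofibrations. If $Y$ is cofibrant, any morphism $LY \rightarrow C$ is equivalent under $LY$ to the image of a morphism $Y \rightarrow M$ of $\bA$ \cite[Chapter 7]{Cis}.
\item[$(L2)$] The functor $\Fun(\Dop,\bA) \rightarrow \Fun(\Dop,\cC)$ is a localization \cite[Theorem 7.9.8]{Cis}.
\item[$(L3)$] The $\infty$-category $\cC$ is symmetric monoidal, and its tensor product preserves small colimits in each variable. The functor $L$ is lax symmetric monoidal, and is symmetric monoidal on cofibrant objects (\cite[Theorem A.7]{NS}, \cite[Theorem 3.6]{ACP}).
\end{itemize}

\begin{notation}\label{comp}
There are free-forgetful adjunctions
$$ F: \bA^S \rightleftarrows \Alg_{\cO}(\bA): U \qquad \qquad F_\infty: \cC^S \rightleftarrows \Alg_{\cO}(\cC): U_\infty. $$
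Both categories of algebras have small colimits, and both forgetful functors are conservative and preserve sifted colimits \cite[\S 3.1.3, \S 3.2.2, \S 3.2.3]{HA}. By $(L3)$, composition with $L$ defines a functor
$$ \Phi: \Alg_{\cO}(\bA) \rightarrow \Alg_{\cO}(\cC) $$
with $U_\infty \Phi \simeq LU$. It inverts exactly the maps which are weak equivalences in $\bA^S$. For $X \in \bA^S$, we let $\theta_X: F_\infty LX \rightarrow \Phi FX$ be adjoint to $LX \rightarrow LUFX \simeq U_\infty \Phi FX$.
\end{notation}

\begin{definition}
The operad $\cO$ is \emph{rectifiable} in $\bA$ if $\Phi$ is a localization, that is, if it induces an equivalence $\Alg_{\cO}(\bA)[W^{-1}] \simeq \Alg_{\cO}(\cC)$. It \emph{satisfies $(\ast)$} if $\theta_X$ is an equivalence for every cofibrant $X \in \bA^S$.
\end{definition}

\begin{example}\label{exfree}
For a tuple of colors $\bar c = (c_1, \ldots, c_n)$, let $\Sigma_{\bar c} \subseteq \Sigma_n$ be its stabilizer. Call $\cO$ \emph{$\Sigma$-free} if $\Sigma_{\bar c}$ acts freely on each set of operations $\cO(\bar c; d)$. In both $\bA$ and $\cC$, the $d$-component of the free algebra on $X$ is the colimit of the objects $X_{c_1} \otimes \cdots \otimes X_{c_n}$ over the groupoid of operations with output $d$. If $\cO$ is $\Sigma$-free, this groupoid is equivalent to a set. So $\cO$ satisfies $(\ast)$, by $(L1)$ and $(L3)$.
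\end{example}

\begin{definition}
A \emph{gluing class} in $\bA$ is a subcategory $\cH$, stable under isomorphism, with the following properties.
\begin{itemize}
\item[$(G1)$] Let $X \rightarrow Y$ belong to $\cH$, and let $X \rightarrow X'$ be any morphism of $\bA$ whose target is an object of $\cH$. Then $X' \rightarrow X' \amalg_X Y$ belongs to $\cH$, and $L$ preserves this pushout.
\item[$(G2)$] The composition of a transfinite sequence in $\cH$ belongs to $\cH$, and $L$ preserves the colimit of the sequence.
\end{itemize}
\end{definition}

\begin{example}\label{exglue}
By $(L1)$, the cofibrations between cofibrant objects form a gluing class. This remains true for any other model structure with the same weak equivalences. If $\bA$ is left proper and its weak equivalences are closed under filtered colimits, then the h-cofibrations of Batanin and Berger \cite[\S 1]{BB} form a gluing class containing all objects.
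\end{example}

\subsection{Statement of Results}\label{s12}

\begin{theorem}\label{simp}
Suppose that $\cO$ satisfies $(\ast)$. Then the functor
$$ \Fun(\Dop, \Alg_{\cO}(\bA)) \rightarrow \Alg_{\cO}(\cC), \qquad B_\bullet \mapsto |\Phi B_\bullet| $$
is a localization. It inverts the maps which induce equivalences on the homotopy colimits of the underlying simplicial objects.
\end{theorem}

\begin{theorem}\label{main}
Suppose that $\cO$ satisfies $(\ast)$ and that one of the following holds.
\begin{itemize}
\item[$(a)$] The model category $\bA$ is simplicial, and some gluing class contains $X \otimes \partial\Delta^k \rightarrow X \otimes \Delta^k$ for all $X \in \bA$ and $k \geq 0$.
\item[$(b)$] Some gluing class contains all objects, and contains $V \otimes_{\Sigma_n} f^{\square n}$ for every $n \geq 1$, every $\Sigma_n$-object $V$, and every cofibration $f$ between cofibrant objects.
\item[$(c)$] The operad $\cO$ is the commutative operad, and $f^{\square n}/\Sigma_n$ is a cofibration for every $n \geq 1$ and every cofibration $f$ between cofibrant objects.
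\item[$(d)$] The operad $\cO$ is $\Sigma$-free.
\end{itemize}
Then $\cO$ is rectifiable in $\bA$.
\end{theorem}

\begin{proposition}\label{conv}
Suppose that $\cO$ is rectifiable and that $F$ preserves weak equivalences between cofibrant objects. Then $\cO$ satisfies $(\ast)$.
\end{proposition}

The proofs are given in \S\ref{s2}. Here are some consequences.

\begin{corollary}
Suppose that $(a)$, $(b)$ or $(c)$ holds; for example, suppose that $\bA$ is simplicial and all its objects are cofibrant. Then $\cO$ satisfies $(\ast)$ if and only if $\cO$ is rectifiable and $F$ preserves weak equivalences between cofibrant objects.
\end{corollary}

\begin{proof}
Condition $(\ast)$ implies the stated property of $F$. Now apply Theorem \ref{main} and Proposition \ref{conv}.
\end{proof}

\begin{corollary}\label{sigfree}
Every $\Sigma$-free colored operad is rectifiable in every symmetric monoidal model category.
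\end{corollary}

\begin{proof}
This follows from Example \ref{exfree} and case $(d)$ of Theorem \ref{main}.
\end{proof}

\begin{corollary}
Suppose that $\bA$ is cofibrantly generated, and that $f^{\square n}$ is a projective cofibration of $\Sigma_n$-objects for every cofibration $f$ between cofibrant objects and every $n \geq 1$. Then $\CAlg(\bA)[W^{-1}] \simeq \CAlg(\cC)$.
\end{corollary}

\begin{proof}
Passage to orbits is a left Quillen functor, so $(c)$ holds. For cofibrant $X$, the object $X^{\otimes n}$ is projectively cofibrant. Hence $X^{\otimes n}/\Sigma_n$ is cofibrant and computes the homotopy orbits. By $(L1)$, this gives $(\ast)$.
\end{proof}

\begin{example}
Suppose that the weak equivalences of $\bA$ are closed under filtered colimits. By Example \ref{exglue}, condition $(b)$ holds if $\bA$ is symmetric h-monoidal, which is the main hypothesis under which \cite{PS} constructs model structures on algebras. If $\bA$ is simplicial, ordinary h-monoidality already gives $(a)$.
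\end{example}

\begin{example}
Chain complexes of abelian groups form a symmetric monoidal model category whose weak equivalences are the chain homotopy equivalences. It is not cofibrantly generated \cite{CH}. Corollary \ref{sigfree} applies nonetheless: differential graded rings model the associative algebras of the resulting $\infty$-category.
\end{example}

Let $\Inj$ be the category of finite sets and injections. The commutative algebras for Day convolution on $\Fun(\Inj,\bA)$ are the lax symmetric monoidal functors $\Inj \rightarrow \bA$. The next result does not even need $(\ast)$.

\begin{theorem}\label{inj}
For every symmetric monoidal model category $\bA$, there is an equivalence
$$ \CAlg(\Fun(\Inj,\bA))[W^{-1}] \simeq \CAlg(\cC), $$
where $W$ consists of the maps which induce equivalences on homotopy colimits over $\Inj$.
\end{theorem}

Finally, conditions $(a)$ through $(d)$ cannot simply be deleted from Theorem \ref{main}.

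\begin{theorem}\label{cex}
There is a simplicial symmetric monoidal model category $\bA$ with the following properties.
\begin{itemize}
\item[$(1)$] It is combinatorial and left proper, has generating cofibrations between cofibrant objects, and satisfies the monoid axiom. Tensoring with a cofibrant object preserves all weak equivalences.
\item[$(2)$] The category $\CAlg(\bA)$ has a model structure whose weak equivalences and fibrations are those of $\bA$.
\item[$(3)$] The commutative operad satisfies $(\ast)$.
\item[$(4)$] The functor $\Phi: \CAlg(\bA) \rightarrow \CAlg(\cC)$ is not essentially surjective.
\end{itemize}
\end{theorem}

\begin{variant}\label{var}
The proofs of Theorem \ref{simp}, Proposition \ref{conv} and cases $(a)$ and $(b)$ of Theorem \ref{main} use $(L3)$ only through Notation \ref{comp}. Cofibrancy may therefore be understood in any other model structure with the same weak equivalences (simplicial, in case $(a)$), such as a positive model structure. Likewise, $\cO$ may be an operad enriched in $\bA$, provided that one is given functors $F_\infty$, $U_\infty$ and $\Phi$ with the properties listed in Notation \ref{comp}.
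\end{variant}

\begin{warning}
We do not claim that the gluing hypotheses are necessary. We also do not know whether $(\ast)$ suffices when all objects are cofibrant but $\bA$ is not simplicial.
\end{warning}

\section{Localizations of Categories of Algebras}\label{s2}

Theorems \ref{simp} and \ref{main} both come from one criterion, which we establish in \S\ref{s21}. It is applied to simplicial algebras in \S\ref{s22} and to ordinary algebras in \S\ref{s23}. Theorem \ref{inj} is deduced in \S\ref{s24}.

\subsection{A Recognition Criterion}\label{s21}

Consider the following abstraction of Notation \ref{comp}. We are given an adjunction $F: \cM \rightleftarrows \cE: U$ between cocomplete categories, and an adjunction $F_\infty: \cC \rightleftarrows \cD: U_\infty$ between cocomplete $\infty$-categories, where $U_\infty$ is conservative and preserves sequential colimits. We are also given functors $L: \cM \rightarrow \cC$ and $\Phi: \cE \rightarrow \cD$, and an equivalence $U_\infty \Phi \simeq LU$. Define $\theta$ as before. Fix a class $\cI$ of morphisms of $\cM$. In $\cE$, the terms \emph{cell map} and \emph{cell object} will refer to the class $F(\cI)$.

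\begin{proposition}\label{crit}
Assume the following.
\begin{itemize}
\item[$(1)$] The map $\theta_Y$ is an equivalence for every $\cI$-cell object $Y$.
\item[$(2)$] Every morphism out of an $\cI$-cell object factors as an $\cI$-cell map followed by a map inverted by $L$.
\item[$(3)$] For every $M \in \cM$ there is a map $Y \rightarrow M$, inverted by $L$, where $Y$ is an $\cI$-cell object with the following property: each morphism $LY \rightarrow C$ is equivalent under $LY$ to the image of a morphism $Y \rightarrow M'$.
\item[$(4)$] The functor $\Phi$ preserves the initial object, the pushouts $B \amalg_{FY} FZ$ where $B$ is a cell object and $Y \rightarrow Z$ belongs to $\cI$, and the colimits of transfinite sequences of cell maps between cell objects.
\end{itemize}
Then $\Phi$ is a localization, and every morphism of $\cD$ is equivalent to the image of a morphism of $\cE$.
\end{proposition}

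The proof relies on Cisinski's approximation theorem. The form we need is dual to a special case of \cite[Theorems 7.5.18 and 7.6.15]{Cis}.

\begin{theorem}[Cisinski]\label{cis}
Let $\Phi: \cE \rightarrow \cD$ be a functor from a cocomplete category to an $\infty$-category with finite colimits. Suppose given a class of morphisms of $\cE$, called cofibrations, which contains the isomorphisms and is closed under composition and pushout. Assume the following.
\begin{itemize}
\item[$(i)$] The functor $\Phi$ preserves the initial object, and pushouts of cofibrant objects along cofibrations.
\item[$(ii)$] Every morphism with cofibrant source factors as a cofibration followed by a map inverted by $\Phi$.
\item[$(iii)$] If $B$ is cofibrant, every morphism $\Phi B \rightarrow R$ is equivalent under $\Phi B$ to the image of a cofibration $B \rightarrow B'$.
\end{itemize}
Then $\Phi$ is a localization.
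\end{theorem}

\begin{proof}[Proof of Proposition \ref{crit}]
We apply Theorem \ref{cis}, with the cell maps as cofibrations.

To check $(i)$, let $B \rightarrow C$ be a map of cell objects, and let $\{B_\alpha\}$ be a sequence of cell attachments starting at $B$. We show by induction that $\Phi$ preserves the pushout $C_\alpha = B_\alpha \amalg_B C$. The maps $B_\alpha \rightarrow B_{\alpha+1}$ and $C_\alpha \rightarrow C_{\alpha+1}$ are pushouts of the same map $FY \rightarrow FZ$, and $\Phi$ preserves both pushouts by $(4)$. The pasting law then gives the successor step. At a limit ordinal, $\Phi$ preserves both colimits by $(4)$, and a colimit of pushout squares is a pushout square.

To check $(iii)$, let $B$ be a cell object and $u: \Phi B \rightarrow R$ a morphism. We construct cell maps $B = B_0 \rightarrow B_1 \rightarrow \cdots$ and compatible maps $u_n: \Phi B_n \rightarrow R$ with $u_0 = u$. Given $u_n$, choose $Y \rightarrow UB_n$ as in $(3)$. By $(3)$ and $(2)$, the composite $LY \rightarrow LUB_n \rightarrow U_\infty R$ factors as
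$$ LY \xrightarrow{Lj} LZ \xrightarrow{e} U_\infty R, $$
where $j: Y \rightarrow Z$ is an $\cI$-cell map and $e$ is an equivalence. Set $B_{n+1} = B_n \amalg_{FY} FZ$. By $(i)$ and $(1)$, we have
$$ \Phi B_{n+1} \simeq \Phi B_n \amalg_{F_\infty LY} F_\infty LZ. $$
So $u_n$ and the adjoint of $e$ determine a map $u_{n+1}$. We obtain a commutative square
$$ \xymatrix{ LY \ar[r] \ar[d]_{\simeq} & LZ \ar[d] \\ LUB_n \ar[r] & LUB_{n+1} } $$
in $\cC_{/U_\infty R}$, in which $LZ$ is a final object. Thus each map in the sequence $\{LUB_n\}$ factors through a final object of $\cC_{/U_\infty R}$. Interleaving these final objects with the sequence and using cofinality, we see that its colimit is final.

Put $B' = \colim B_n$. By $(4)$, the maps $u_n$ assemble to a map $u': \Phi B' \simeq \colim \Phi B_n \rightarrow R$ extending $u$. Since $U_\infty$ preserves sequential colimits, $U_\infty(u')$ is an equivalence. Hence so is $u'$.

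To check $(ii)$, let $v: B \rightarrow C$ be a morphism of $\cE$, where $B$ is a cell object. Run the same construction with $u = \Phi(v)$, but keep all maps strict. That is, given $v_n: B_n \rightarrow C$, use $(2)$ to factor $Y \rightarrow UB_n \rightarrow UC$ through an $\cI$-cell map $Y \rightarrow Z$, and define $v_{n+1}$ by the universal property of $B_{n+1}$. The argument above shows that $\Phi$ inverts the resulting map $B' \rightarrow C$.

For the last assertion, apply $(iii)$ twice, beginning with the initial object.
\end{proof}

The converse direction is formal.

\begin{proof}[Proof of Proposition \ref{conv}]
The homotopy category $\mathrm{h}\cC^S$ is obtained from the cofibrant objects of $\bA^S$ by inverting the weak equivalences. So $F$ induces a functor $\mathrm{h}\cC^S \rightarrow \mathrm{Ho}(\Alg_{\cO}(\bA))$. For each algebra $B$, choose a trivial fibration $X_B \rightarrow UB$ with $X_B$ cofibrant. Each map $B \rightarrow B'$ lifts to a map $X_B \rightarrow X_{B'}$, so the adjoint maps $FX_B \rightarrow B$ are natural on $\mathrm{Ho}(\Alg_{\cO}(\bA))$. Together with the maps $X \rightarrow UFX$ they satisfy the triangle identities, because the unit and counit of $(F,U)$ do.

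Thus, for cofibrant $X$, the map $X \rightarrow UFX$ exhibits $FX$ as corepresenting the functor $B \mapsto \pi_0 \Map(LX, LUB)$. If $\cO$ is rectifiable, it follows that $\Phi FX$ corepresents $R \mapsto \pi_0 \Map(LX, U_\infty R)$ on $\mathrm{h}\Alg_{\cO}(\cC)$. So does $F_\infty LX$, and $\theta_X$ is the comparison map.
\end{proof}

\subsection{Simplicial Algebras}\label{s22}

For simplicial algebras, one can arrange that every cell attachment is a coproduct in each degree. This is why no hypothesis beyond $(\ast)$ is needed.

\begin{proof}[Proof of Theorem \ref{simp}]
We apply Proposition \ref{crit} to $\cM = \Fun(\Dop, \bA^S)$ and $\cE = \Fun(\Dop, \Alg_{\cO}(\bA))$, with the functors $Y \mapsto |LY|$ and $B \mapsto |\Phi B|$. These are compatible because $U_\infty$ preserves geometric realizations. Let $\cI$ consist of the maps $Y \rightarrow Z$ such that each $Y_k \rightarrow Z_k$ is isomorphic to an inclusion $Y_k \rightarrow Y_k \amalg X_k$ with $Y_k$ and $X_k$ cofibrant. The $\cI$-cell objects are the degreewise cofibrant objects.

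Condition $(1)$ follows from $(\ast)$, because $F_\infty$ preserves geometric realizations.

For $(2)$, let $Y \rightarrow M$ be a map with $Y$ degreewise cofibrant. Factor it as a Reedy cofibration $Y \rightarrow Z'$ followed by a degreewise weak equivalence; then $Z'$ is degreewise cofibrant. For a simplicial set $K$, define $Y \boxtimes K$ by $(Y \boxtimes K)_k = \coprod_{K_k} Y_k$. Form the mapping cylinder
$$ Z = (Y \boxtimes \Delta^1) \amalg_{Y \boxtimes \{1\}} Z'. $$
The inclusion $Y \simeq Y \boxtimes \{0\} \rightarrow Z$ belongs to $\cI$. By $(L1)$ and the siftedness of $\Dop$, we have $|L(Y \boxtimes K)| \simeq K \otimes |LY|$, and $L$ preserves the pushout defining $Z$ in each degree. So the projection $Z \rightarrow Z'$ induces an equivalence $|LZ| \simeq |LZ'|$.

For $(3)$, let $Y \rightarrow M$ be a Reedy cofibrant replacement. A map $|LY| \rightarrow C$ is the same as a map from $LY$ to the constant simplicial object on $C$. By $(L2)$, and by $(L1)$ for the Reedy model structure, this map is equivalent under $LY$ to the image of a map $Y \rightarrow M'$. Now pass to geometric realizations.

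For $(4)$, observe that a cell map is of the form $B_k \rightarrow B_k \amalg FX$ in each degree, with $X$ cofibrant. In particular, cell objects are degreewise free on cofibrant objects. In each degree, the colimits in $(4)$ are therefore pushouts along coproduct inclusions, or transfinite compositions of such inclusions, in which all the summands are free on cofibrant objects. By $(\ast)$ and $(L1)$, the functor $\Phi$ preserves all small coproducts of such algebras. So it preserves these colimits in each degree, and geometric realization commutes with colimits.
\end{proof}

\subsection{Cell Attachments}\label{s23}

For an $\cO$-algebra $B$, let $\cO_B$ be its \emph{enveloping operad}: the operad in $\bA$ whose algebras are the $\cO$-algebras under $B$. Each component $\cO_B(\bar c; d)$ is a functor of $B$ which preserves filtered colimits. The nullary components are the objects $B_d$. If $B$ is initial, then $\cO_B(\bar c;d)$ is a coproduct of copies of the unit indexed by $\cO(\bar c; d)$. For the commutative operad, every component of $\cO_B$ is $B$ with trivial action. We use the following filtration, which holds in any cocomplete closed symmetric monoidal category (\cite[\S 5]{PS}, \cite[\S 4.3, \S 5.3]{WY}; see also \cite{EM}).

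\begin{lemma}\label{filt}
Let $f: Y \rightarrow Z$ be a morphism of $\bA$, regarded as a morphism of $\bA^S$ concentrated in the color $c$. Let $B$ be an algebra under $FY$, and put $B' = B \amalg_{FY} FZ$. Then $\cO_B(\bar c; d) \rightarrow \cO_{B'}(\bar c; d)$ is the composition of a $\Sigma_{\bar c}$-equivariant sequence $P_0 \rightarrow P_1 \rightarrow \cdots$, in which $P_{n-1} \rightarrow P_n$ is a pushout of
$$ \cO_B(\bar c, c^n; d) \otimes_{\Sigma_n} f^{\square n}. $$
Here $c^n$ denotes $n$ copies of $c$. The sequence and the pushout squares are natural in $B$, as an algebra under $FY$.
\end{lemma}

Call a class $\cI$ of cofibrations between cofibrant objects of $\bA$ \emph{ample} if it contains $\emptyset \rightarrow X$ for every cofibrant $X$, and every morphism with cofibrant source factors as an $\cI$-cell map followed by a weak equivalence. We regard $\cI$ as a class of morphisms of $\bA^S$ by placing each of its members in each single color. The cell objects of $\Alg_{\cO}(\bA)$ are then called \emph{cell algebras}. Theorem \ref{main} will be deduced from the following statement.

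\begin{proposition}\label{glue}
Let $\cI$ be ample and let $\cH$ be a gluing class. Assume that for every cell algebra $B$, the objects $B_d$ and the maps $\cO_B(c^n;d) \otimes_{\Sigma_n} f^{\square n}$ belong to $\cH$, for all colors $c,d$, all $n \geq 1$ and all $f \in \cI$. If $\cO$ satisfies $(\ast)$, then the hypotheses of Proposition \ref{crit} hold for $\Phi$. In particular, $\cO$ is rectifiable.
\end{proposition}

\begin{proof}
The $\cI$-cell objects of $\bA^S$ are the cofibrant objects. So conditions $(1)$, $(2)$ and $(3)$ follow from $(\ast)$, ampleness and $(L1)$ respectively. It remains to prove $(4)$.

By $(\ast)$, the functor $\Phi$ preserves the initial algebra $F\emptyset$. By Lemma \ref{filt} with $\bar c$ empty, together with $(G1)$ and $(G2)$, the components of any cell map between cell algebras belong to $\cH$. So $LU$ preserves colimits of transfinite sequences of such maps. The same is then true of $\Phi$, since $U_\infty$ is conservative and preserves filtered colimits.

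Say that a cell algebra $B$ is \emph{additive} if $\Phi$ preserves the coproduct $B \amalg FX$ for every cofibrant $X \in \bA^S$. By $(\ast)$, the initial algebra is additive. Also by $(\ast)$, if $B$ is additive then so is each cell algebra $B \amalg FX$. The main point is the following.
\begin{itemize}
\item[$(\dagger)$] If $B$ is additive and $f: Y \rightarrow Z$ belongs to $\cI$, then $\Phi$ preserves every pushout $B' = B \amalg_{FY} FZ$.
\end{itemize}

Write $T = FY$, and form the two-sided bar constructions with respect to the coproduct of algebras:
$$ C_k = T \amalg T^{\amalg k} \amalg FZ, \qquad D_k = B \amalg T^{\amalg k} \amalg FZ, \qquad E_k = B \amalg T^{\amalg k} \amalg T. $$
These are augmented simplicial algebras, with $C_{-1} = FZ$, $D_{-1} = B'$ and $E_{-1} = B$. Both $C_\bullet$ and $E_\bullet$ have extra degeneracies in $\Alg_{\cO}(\bA)$. Hence any functor carries them to colimit diagrams \cite[Lemma 6.1.3.16]{HTT}.

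We claim that $\Phi D_\bullet$ is a colimit diagram too. View $E_\bullet$ as a diagram of algebras under $T$ by means of its last summand, so that $D_\bullet = E_\bullet \amalg_T FZ$. Fix a color $d$. Lemma \ref{filt} writes the $d$-component of $D_\bullet$ as the colimit of a sequence of augmented simplicial objects $P_{n,\bullet}$. Here $P_{0,\bullet}$ is the $d$-component of $E_\bullet$, and there are pushout squares
$$ \xymatrix{ \cO_{E_\bullet}(c^n;d) \otimes_{\Sigma_n} Q^n(f) \ar[r] \ar[d] & \cO_{E_\bullet}(c^n;d) \otimes_{\Sigma_n} Z^{\otimes n} \ar[d] \\ P_{n-1,\bullet} \ar[r] & P_{n,\bullet}. } $$
Each $E_k$, for $k \geq -1$, is a cell algebra. So $L$ preserves these pushouts and the colimit over $n$, in every degree. The two upper corners and $P_{0,\bullet}$ are functors of the algebra $E_\bullet$ alone, and do not involve the map from $T$. Therefore $L$ carries them to colimit diagrams. By induction, each $LP_{n,\bullet}$ is a colimit diagram, and hence so is $LUD_\bullet$. The claim follows because $U_\infty$ is conservative and preserves geometric realizations.

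Now consider the augmented simplicial object of pushout squares
$$ \xymatrix{ T \ar[r] \ar[d] & C_\bullet \ar[d] \\ B \ar[r] & D_\bullet, } $$
where the left column is constant and $T$ maps to the first summand of $C_\bullet$. In degree $k \geq 0$, the horizontal maps are the inclusions $T \rightarrow T \amalg FX$ and $B \rightarrow B \amalg FX$, with $X = Y^{\amalg k} \amalg Z$. Since $T$ and $B$ are additive, $\Phi$ sends this square to a pushout. All four corners become colimit diagrams after applying $\Phi$. So $\Phi$ also sends the square in degree $-1$ to a pushout, which proves $(\dagger)$.

To finish, we show that every cell algebra is additive, by induction along a cell presentation. If $B$ is additive and $B' = B \amalg_{FY} FZ$, then $(\dagger)$ applies to both $B \amalg FX$ and $B$. It gives
$$ \Phi(B' \amalg FX) \simeq (\Phi B \amalg \Phi FX) \amalg_{\Phi FY} \Phi FZ \simeq \Phi B' \amalg \Phi FX. $$
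At a limit ordinal, we use the fact that $\Phi$ preserves the colimits of $\{B_\alpha\}$ and $\{B_\alpha \amalg FX\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify the hypotheses of Proposition \ref{glue} in each case.

$(a)$ Let $\cI$ consist of the maps $\emptyset \rightarrow Y$ and $Y \otimes \partial\Delta^1 \rightarrow Y \otimes \Delta^1$, with $Y$ cofibrant. To see that $\cI$ is ample, factor a map out of a cofibrant object $Y$ as a cofibration $Y \rightarrow Z$ followed by a weak equivalence, and replace $Z$ by the mapping cylinder of $Y \rightarrow Z$.

Taking $k = 0$ shows that the given gluing class $\cH$ contains $\emptyset \rightarrow X$ for every $X$. This accounts for the objects $B_d$ and for the first kind of map in $\cI$. Let $f$ be a map of the second kind, and let $V$ be any $\Sigma_n$-object. Then $V \otimes_{\Sigma_n} f^{\square n}$ is the image of the boundary inclusion of the cube $(\Delta^1)^n$ under the colimit-preserving functor
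$$ K \mapsto (V \otimes Y^{\otimes n}) \otimes_{\Sigma_n} K $$
on $\Sigma_n$-simplicial sets. That inclusion is a finite composition of pushouts of maps $\Sigma_n/\Gamma \times (\partial\Delta^k \rightarrow \Delta^k)$, for various subgroups $\Gamma$. The functor sends such a map to $X \otimes \partial\Delta^k \rightarrow X \otimes \Delta^k$, with $X = (V \otimes Y^{\otimes n})/\Gamma$. So $V \otimes_{\Sigma_n} f^{\square n}$ belongs to $\cH$.

$(b)$ Take $\cI$ to be the class of all cofibrations between cofibrant objects.

$(c)$ Take both $\cI$ and $\cH$ to consist of the cofibrations between cofibrant objects. Let $f: Y \rightarrow Z$ be one of them. The hypothesis, applied to $\emptyset \rightarrow Y$, shows that each $\Sym^m Y = Y^{\otimes m}/\Sigma_m$ is cofibrant. The object $Q^n(f)/\Sigma_n$ is built from $\Sym^n Y$ by successive pushouts of the maps $\Sym^{n-k}Y \otimes (f^{\square k}/\Sigma_k)$ for $0 < k < n$, as in \cite[Lemma 4.3.27]{DAG}. So it is cofibrant. Hence $B \otimes (f^{\square n}/\Sigma_n)$ belongs to $\cH$ whenever $B$ is cofibrant in $\bA$. The initial algebra is the unit, so Lemma \ref{filt} shows inductively that every cell algebra is cofibrant in $\bA$.

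$(d)$ Take $\cI$ and $\cH$ as in $(c)$. For a finite group $\Gamma$, call a $\Gamma$-equivariant map \emph{projective} if it has the left lifting property with respect to all equivariant maps which are trivial fibrations in $\bA$. Call an object $V$ projective if $\emptyset \rightarrow V$ is. Projective maps are stable under pushout and transfinite composition. They are also stable under restriction to subgroups, since coinduction preserves trivial fibrations.

Let $V$ be a projective $(\Gamma \times \Sigma_n)$-object, and let $j$ be a $\Sigma_n$-equivariant map which is a cofibration in $\bA$. Then $V \otimes_{\Sigma_n} j$ is a projective $\Gamma$-map. This follows by adjunction, because the pullback-hom of $j$ with a trivial fibration is a trivial fibration.

For the initial algebra $B$, each $\cO_B(\bar c;d)$ is $\Sigma_{\bar c}$-projective, since $\cO$ is $\Sigma$-free and the unit is cofibrant. By Lemma \ref{filt} and the preceding paragraph with $j = f^{\square n}$, the same holds for every cell algebra $B$. In particular each $B_d$ is cofibrant. Finally, let $\Gamma$ be trivial, and take for $j$ the cofibrations $\emptyset \rightarrow Q^n(f)$ and $f^{\square n}$. We conclude that $\cO_B(c^n;d) \otimes_{\Sigma_n} f^{\square n}$ belongs to $\cH$.
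\end{proof}

\subsection{Diagrams Indexed by Injections}\label{s24}

\begin{proof}[Proof of Theorem \ref{inj}]
Let $\Inj_{+} \subseteq \Inj$ be the full subcategory of nonempty sets. It is weakly contractible, in view of the natural maps $m \rightarrow m \amalg 1 \leftarrow 1$. It is therefore cofinal in $\Inj$: the relevant comma category is $\Inj_+$ for the empty set, and has an initial object otherwise.

Let $\cP$ be the operad whose colors are the sets $\{1, \ldots, m\}$ with $m \geq 1$, and whose operations $(m_1, \ldots, m_k) \rightarrow m$ are the injections $m_1 \amalg \cdots \amalg m_k \rightarrow m$, for $k \geq 0$. Distinct inputs have disjoint nonempty images, so $\cP$ is $\Sigma$-free. Restriction to nonempty sets defines a functor $\rho: \CAlg(\Fun(\Inj,\bA)) \rightarrow \Alg_{\cP}(\bA)$. In the other direction, let $\lambda$ extend a $\cP$-algebra by placing the unit of $\bA$ at the empty set. Then $\rho\lambda \simeq \mathrm{id}$, and there is a natural map $\lambda\rho \rightarrow \mathrm{id}$ which is an isomorphism on nonempty sets. By cofinality, it suffices to exhibit $\CAlg(\cC)$ as the localization of $\Alg_{\cP}(\bA)$ at the maps which induce equivalences on homotopy colimits over $\Inj_+$.

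Let $q$ be the map from $\cP$ to the commutative operad. The functor $q^\ast: \CAlg(\cC) \rightarrow \Alg_{\cP}(\cC)$ has a left adjoint $q_!$, given by operadic left Kan extension \cite[\S 3.1.3]{HA}. The object underlying $q_! R$ is the colimit of $R(m_1) \otimes \cdots \otimes R(m_k)$ over the category of tuples of colors and active maps. The tuples of length one form a copy of $\Inj_+$, which is cofinal. Indeed, the comma category under a tuple has the initial object $m_1 \amalg \cdots \amalg m_k$ if $k > 0$, and is $\Inj_+$ if $k = 0$. Thus $q_! R \simeq \colim_{\Inj_+} R$, and the unit of the adjunction consists of the canonical maps to this colimit.

Since $\Inj_+$ is weakly contractible, the unit is an equivalence on every algebra of the form $q^\ast R'$. By the triangle identity, the counit $q_! q^\ast R' \rightarrow R'$ is an equivalence. So $q_!$ is a localization \cite[Proposition 5.2.7.12]{HTT}. By Corollary \ref{sigfree}, the functor $\Phi: \Alg_{\cP}(\bA) \rightarrow \Alg_{\cP}(\cC)$ is also a localization. By the last assertion of Proposition \ref{crit}, every morphism inverted by $q_!$ is equivalent to one in the image of $\Phi$. Hence $q_! \Phi$ is a localization, and it inverts the required class of maps.
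\end{proof}

\section{A Counterexample}\label{s3}

This section proves Theorem \ref{cex}. We start with a model category $\bB$ of equivariant simplicial sets, in which symmetric powers are homotopically correct for a trivial reason. In \S\ref{s31} we single out a configuration which never occurs in a free algebra, and pass to the reflective subcategory $\bA \subseteq \bB$ in which that configuration is forced to collapse. In \S\ref{s32} we check that $\bA$ is a well-behaved model category. In \S\ref{s33} we exhibit an algebra which has no strict model in $\bA$.

\subsection{Linked Vertices}\label{s31}

\begin{construction}
Let $s$ generate a group of order two. Put $G_n = \Sigma_n$ for $n = 0,1$, and $G_n = \Sigma_n \times \langle s \rangle$ for $n = 2,3,4$. Block sum of permutations and multiplication in $\langle s \rangle$ define homomorphisms $G_p \times G_q \rightarrow G_{p+q}$. Let $\bB$ be the category of sequences $X = (X(0), \ldots, X(4))$, where $X(n)$ is a simplicial set with an action of $G_n$. We call $n$ the \emph{weight}. The formula
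$$ (X \otimes Y)(n) = \coprod_{p+q=n} G_n \times_{G_p \times G_q} (X(p) \times Y(q)) $$
defines a closed symmetric monoidal structure, whose symmetry is given by block transpositions. The internal hom from $Y$ to $X$ is $\Map(Y(0), X(4))$ in weight $4$.

Give simplicial sets the \emph{$0$-truncated} model structure, obtained by left Bousfield localization at $\partial\Delta^2 \rightarrow \Delta^2$. Its cofibrations are the monomorphisms, its weak equivalences are the $\pi_0$-bijections, and its fibrant objects are the Kan complexes with contractible components. Give $\bB$ the corresponding projective model structure. Let $P_n$ denote the discrete set $G_n$, placed in weight $n$. The generating (trivial) cofibrations of $\bB$ are the maps $P_n \times i$, where $i$ is a generating (trivial) cofibration of the $0$-truncated structure. A cofibration is a monomorphism such that each $G_n$ acts freely on the simplices outside its image.
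\end{construction}

The product $P_m \otimes P_n$ is $P_{m+n}$ if $m + n \leq 4$, and is empty otherwise. So $\bB$ is a combinatorial simplicial symmetric monoidal model category with unit $P_0$. Its localization $\cC$ is the \emph{ordinary} category of sequences of $G_n$-sets, and the localization functor is $\pi_0$. This functor is symmetric monoidal and preserves colimits. In particular, $\bB$ is left proper, and its tensor product and filtered colimits preserve weak equivalences.

\begin{definition}
Put $G = G_4$, and consider its subgroups $H = \langle (12) \rangle$ and $K = \langle (12), (34) \rangle$. For $X \in \bB$, let $X^{\sing} \subseteq X(4)$ be the simplicial subset of simplices with nontrivial stabilizer. A vertex $a$ of $X(4)$ is \emph{linked} if it is fixed by $K$, and $a$ and $sa$ lie in the same component of $X(4)^H$.

Let $\bA \subseteq \bB$ be the full subcategory of objects in which every linked vertex is fixed by $G$ and is an isolated point of $X^{\sing}$.
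\end{definition}

\begin{lemma}\label{refl}
The subcategory $\bA$ is reflective and closed under filtered colimits. If $X \in \bA$ and $Y \in \bB$, then the internal hom from $Y$ to $X$ lies in $\bA$.
\end{lemma}

\begin{proof}
For $X \in \bB$, consider the $G$-orbits of those components of $X^{\sing}$ which contain a linked vertex. Let $rX$ be obtained from $X$ by collapsing the union of each such orbit to its own point. Then $(rX)^{\sing}$ is the disjoint union of these new fixed points and of the uncollapsed components. The latter contain no linked vertices, so $rX \in \bA$. Morphisms of $\bB$ preserve singular simplices and linked vertices. So every map from $X$ to an object of $\bA$ factors uniquely through $rX$.

In a filtered colimit, a linked vertex and a singular simplex containing it both come from some stage, with the same properties. This gives closure under filtered colimits.

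Let $\phi$ be a linked vertex of $\Map(Y(0), X(4))$, where $X \in \bA$. Then $\phi$ maps $Y(0)$ into $X^{\sing}$ and sends each vertex to a linked vertex. So $\phi$ is locally constant, and its values are $G$-fixed isolated points of $X^{\sing}$. In particular $\phi$ is fixed by $G$. A singular $k$-simplex having $\phi$ as a vertex is a map $Y(0) \times \Delta^k \rightarrow X^{\sing}$ which is likewise locally constant. It is therefore a degeneracy of $\phi$.
\end{proof}

It follows that $\bA$ is locally presentable. By Day's reflection theorem \cite{Day}, it is closed symmetric monoidal with product $r(X \otimes Y)$. The category $\CAlg(\bA)$ is the full subcategory of $\CAlg(\bB)$ spanned by the algebras which lie in $\bA$, and it is reflective with reflector $r$. In what follows, $\otimes$ and $\Sym$ are formed in $\bB$.

\begin{lemma}\label{tight}
Let $X' \in \bB$.
\begin{itemize}
\item[$(1)$] If every linked vertex of $X'$ is connected in $(X')^{\sing}$ to a $G$-fixed vertex, then $X' \rightarrow rX'$ is a weak equivalence.
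\item[$(2)$] Call a map $X \rightarrow X'$ \emph{tight} if it is a weak equivalence and $\pi_0(X(4)^\Gamma) \rightarrow \pi_0(X'(4)^\Gamma)$ is bijective for $\Gamma = H$ and $\Gamma = K$. If $X \rightarrow X'$ is tight and $X \in \bA$, then $X \rightarrow rX'$ is a weak equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
In $(1)$, each component to be collapsed is $G$-stable. So $r$ collapses only connected simplicial subsets, and does not change $\pi_0$.

In $(2)$, let $a'$ be a linked vertex of $X'$. It is connected in $X'(4)^K$ to the image of a vertex $a \in X(4)^K$. Since $s$ is central, the images of $a$ and $sa$ are connected in $X'(4)^H$. By tightness, $a$ is linked, and hence fixed by $G$. Now apply $(1)$.
\end{proof}

\subsection{The Model Structure}\label{s32}

\begin{proof}[Proof of Theorem \ref{cex}, parts $(1)$ and $(2)$]
A cofibration $X \rightarrow X'$ of $\bB$ induces an isomorphism $X^{\sing} \simeq (X')^{\sing}$. So $X \in \bA$ implies $X' \in \bA$. Thus $\bA$ contains all cofibrant objects, and is stable under the factorizations of $\bB$ and under pushouts along cofibrations. The three classes of maps of $\bB$ therefore restrict to a left proper combinatorial model structure on $\bA$, with the same generators. The pushout-product axiom can be checked on generators, where it involves only cofibrant objects. So $\bA$ is a simplicial symmetric monoidal model category. It has the same cofibrant objects as $\bB$, and hence the same localization $\cC$, with $L = \pi_0$.

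Let $X \in \bA$ and let $Z$ be cofibrant. For $q \geq 1$ the action on $Z(q)$ is free, so the stabilizers in the summand $G \times_{G_p \times G_q} (X(p) \times Z(q))$ of $(X \otimes Z)(4)$ are conjugate into $G_p$. Such subgroups fix one of the four letters, so they do not contain $K$. Every linked vertex of $X \otimes Z$ therefore lies in $X(4) \times Z(0)$, and is fixed by $G$. By Lemma \ref{tight}$(1)$, the map $X \otimes Z \rightarrow r(X \otimes Z)$ is a weak equivalence. So tensoring with $Z$ preserves weak equivalences in $\bA$.

From now on, let $i: M \rightarrow N$ be a monomorphism of simplicial sets which is bijective on $\pi_0$. For any $Z \in \bB$, a pushout in $\bB$ of $Z \times i$ is tight, because fixed points commute with pushouts along monomorphisms. By Lemma \ref{tight}$(2)$, every pushout in $\bA$ of a map $r(Z \otimes (P_n \times i))$ is a weak equivalence. Weak equivalences in $\bA$ are closed under filtered colimits, so the monoid axiom follows \cite[Lemma 3.5]{SS}. This proves $(1)$.

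For $(2)$, let $B \in \CAlg(\bA)$, and let $\iota: B \rightarrow B'$ be the pushout in $\CAlg(\bB)$ of $\Sym(P_n \times i)$, attached along a map $M \rightarrow B(n)$. The corresponding pushout in $\CAlg(\bA)$ is $rB'$. By the transfer principle \cite[Lemma 2.3]{SS} and Lemma \ref{tight}$(2)$, it suffices to show that $\iota$ is tight.

The functor $\Theta = \mathrm{cosk}_1 \mathrm{Ex}^\infty$ preserves finite limits and takes values in Kan complexes with contractible components. The natural map $\eta: \mathrm{id} \rightarrow \Theta$ is bijective on $\pi_0$. Applied in each weight, $\Theta$ preserves commutative algebras, and $\eta$ gives maps of algebras. Extending $M \rightarrow \Theta B(n)$ over $N$, we obtain an algebra map $\rho: B' \rightarrow \Theta B$ with $\rho\iota = \eta_B$.

The two algebra maps $\eta_{B'}$ and $\Theta(\iota)\rho$ from $B'$ to $\Theta B'$ agree on $B$. Their restrictions to $N$ are homotopic relative to $M$, because $\Theta B'(n)$ is fibrant and $(M \times \Delta^1) \cup (N \times \partial\Delta^1) \rightarrow N \times \Delta^1$ is a trivial cofibration of the $0$-truncated structure. Such a homotopy extends to an algebra map $B' \rightarrow (\Theta B')^{\Delta^1}$, which is an equivariant homotopy between the two maps.

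Now take components of the fixed points of any subgroup, in any weight. As $\Theta$ commutes with fixed points, $\eta$ induces bijections. The relation $\rho\iota = \eta_B$ shows that $\iota$ induces an injection, and the homotopy shows that it induces a surjection.
\end{proof}

\subsection{Failure of Rectification}\label{s33}

\begin{proof}[Proof of Theorem \ref{cex}, parts $(3)$ and $(4)$]
Let $X$ be cofibrant. We claim that $\Sym(X)$ has no linked vertices. Write $X = X_0 \amalg X_+$, where $X_0$ is the part of weight zero. Then $\Sym(X)(4)$ is the product of $\Sym(X_+)(4)$ with a simplicial set on which $G$ acts trivially. So we may assume that $X = X_+$. In this case
$$ \Sym(X)(4) = \coprod_{k=1}^{4} X^{\otimes k}(4)/\Sigma_k. $$
The group $G$ acts freely on $X^{\otimes k}(4)$, since $X^{\otimes k}$ is cofibrant. Hence each stabilizer of $G$ in the quotient by $\Sigma_k$ is a subquotient of $\Sigma_k$. For $k \leq 3$, its order is not divisible by $4$, so there are no $K$-fixed vertices. For $k = 4$, we have $X^{\otimes 4}(4) = G \times X(1)^4$. Its quotient by $\Sigma_4$ maps equivariantly to the discrete set $G/\Sigma_4$, on which $s$ acts freely. So no vertex $a$ of this summand is connected to $sa$. The claim follows.

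Thus $\Sym(X)$ lies in $\bA$, and is the free commutative algebra on $X$ in $\bA$. Moreover, $\pi_0 \Sym(X)$ is the free commutative algebra on $\pi_0 X$ in the ordinary category $\cC$. This proves $(3)$.

For $(4)$, let $R(n)$ be the set of words of length $n$ in two letters $x$ and $y$. Let $\Sigma_n$ permute the positions and let $s$ act trivially. Concatenation makes $R$ a commutative algebra in $\cC$. Suppose that $B \in \CAlg(\bA)$ and that $\pi_0 B \simeq R$ as algebras. Choose vertices $u, v \in B(1)$ in the components $x$ and $y$.

Since $B$ is strictly commutative, $u^2$ and $v^2$ are fixed by $\Sigma_2$. So the vertex $a = u^2 v^2$ is fixed by $K$. Since $s$ acts trivially on $\pi_0 B(2)$, there is an edge path $\gamma$ in $B(2)$ from $v^2$ to $sv^2$. Then $u^2 \gamma$ is an edge path from $a$ to $sa$, and it is fixed by $H$. Hence $a$ is linked. As $B$ lies in $\bA$, the vertex $a$ is fixed by all of $G$. But its component $xxyy$ is not fixed by the transposition $(23)$. This contradiction shows that $R$ is not in the essential image of $\Phi$.
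\end{proof}

\end{document}
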